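\documentclass{amsart}

\usepackage{mathpazo}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\title[Transcendental radii of convergence]{Transcendental radii of convergence for $p$-adic algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
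We show that the $p$-adic radius of convergence of a power series solution of an algebraic differential equation can be a transcendental power of $p$, even when the equation and the series have rational coefficients. In fact, every real number whose base $p$ digits are printed in real time by a counter machine occurs as the exponent. We also give an explicit one-parameter family of nonsingular Cauchy problems whose $17$-adic radius has transcendental exponent at the Gauss point and infinitely many corners along a compact segment of the Berkovich disc. Hence the radius of a nonlinear equation is not given by any finite tropical formula. The proofs use a nonlinear version of the Frobenius antecedent of Christol and Dwork.
\end{abstract}

\maketitle

\section{Introduction}

Over the $p$-adic numbers, the radius of convergence of a solution of a differential equation cannot be read off from the singularities. The exponential series already has the finite radius $p^{-1/(p-1)}$. Determining such radii is a basic problem of $p$-adic analysis.

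For \emph{linear} equations the answer is polyhedral. Following Christol and Dwork \cite{CD}, it was shown by Baldassarri \cite{Ba}, Pulita \cite{Pu}, Poineau--Pulita \cite{PP} and Kedlaya \cite{Ke2} that the logarithms of the radii are piecewise affine functions on the underlying Berkovich curve, with finitely many corners on each compact segment. At a Gauss point, the generic radius lies in the divisible hull of the value group \cite[\S 10.7]{Ke1}, so over $\mathbb{C}_p$ it is a rational power of $p$. In rank one there is a finite formula \cite{Ch}. One can force an irrational exponent on a particular solution, such as $\sum t^n/(n-\lambda)$, by taking $\lambda$ to be a suitable $p$-adic Liouville number (cf.~\cite{Cl}), but such a $\lambda$ is transcendental.

For \emph{nonlinear} algebraic equations the general results are lower bounds. Sibuya and Sperber \cite{SS} proved that a power series solution with algebraic coefficients has positive radius at every finite place. Explicit bounds in various situations are given in \cite{Dr,KR}.

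Tropical geometry has been proposed as a route to exact values. Giansiracusa and Mereta \cite{GM} refined the tropical differential equations of Grigoriev \cite{Gr} so that a tropical solution remembers the norm of each Taylor coefficient. They showed that all the tropicalizations of a system assemble into a differential Berkovich space. Gallinaro and Mereta \cite{GaM} proved that tropical solutions lift to classical ones over an extension field, so that the radii are determined tropically. This description uses infinitely many coordinates, and the search for finite descriptions has begun with linear equations \cite{MV}.

These developments raise two questions. Is the radius of a nonlinear equation with algebraic data a rational power of $p$? Is it a piecewise affine function of finitely many tropical coordinates? We know of no earlier work that decides either one.

\subsection{Results}

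Both questions have a negative answer. Write $R(y)$ for the $p$-adic radius of convergence of a vector $y$ of power series. We call a real number a \emph{counter number} if, up to adding a rational number, its base $p$ digits are printed one per step by a finite automaton equipped with finitely many counters (Definition \ref{def:machine}). Examples are $\sum p^{-n^2}$ and $\sum p^{-2^n}$. The latter is transcendental by a theorem of Kempner \cite{Kem}.

\begin{thmA}\label{thm:A}
Let $p$ be any prime and $\xi$ a counter number. There exist an integer $m$, a homogeneous polynomial map $\Phi\in\Z[y_1,\ldots,y_m]^m$ of degree $p$, and a vector $x\in\Q^m$ such that the unique power series solution $y\in\Q[[t]]^m$ of
\[
t\frac{dy}{dt}=\Phi(y)+tx,\qquad y(0)=0,
\]
has $R(y)=p^{\xi}$. In particular, there is an $f\in\Q[[t]]$ satisfying an algebraic differential equation over $\Q$ for which $\log_pR(f)$ is transcendental.
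\end{thmA}

The linearization of this system at the origin vanishes. Its exponents are therefore all zero, and Liouville numbers play no role.

The origin is nevertheless a singular point in Theorem \ref{thm:A}. Our second result concerns an ordinary point. Let $p=17$, $\varpi=17^{1/64}$ and $\eps=\varpi^{32}$. Consider the following Cauchy problem, with initial values $W(0)=y_i(0)=0$ and a parameter $z$:
\begin{equation}\label{eq:cauchy}
\begin{aligned}
W'&=tW^2+t^4\bigl(y_1-y_2-(1-\varpi)y_3\bigr),\\
y_1'&=t^8+\eps(1+z)\,tWy_1,\\
y_2'&=t^8+\eps z\,tWy_2,\\
y_3'&=t^8+\eps\,tWy_3.
\end{aligned}
\end{equation}
One may regard $z$ as an initial value by adding the equation $z'=0$. For real $u\geq0$, let $R_u$ be the radius of the solution when $z$ is the Gauss point of the disc $|z|\leq p^{-u}$.

\begin{thmA}\label{thm:B}
For the system \eqref{eq:cauchy} the following hold.
\begin{enumerate}
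\item $R_0$ is the radius of the largest open disc on which the solutions converge for all $z\in\mathbb{C}_{17}$ with $|z|\leq1$, and
\[
\log_{17}R_0=-\frac{5}{512}+\frac{1}{1088}\sum_{k\geq0}17^{-17^k}.
\]
This number is transcendental.
\item The function $u\mapsto\log_{17}R_u$ has a corner at each of the infinitely many points $u=17^{-k}/64$, $k\geq0$.
\end{enumerate}
The same statements hold for a larger nonsingular polynomial system with coefficients in $\Z[z]$.
\end{thmA}

\begin{corA}\label{cor:C}
On the differential Berkovich space of \eqref{eq:cauchy}, the logarithm of the radius is not a piecewise affine function, with finitely many pieces, of finitely many tropical coordinates.
\end{corA}

Both theorems come from exact formulas for the radius. If $\sum a_nt^n$ solves a nonlinear system, then $\sum a_{pn}t^n$ solves another one, which we call its antecedent. We find two classes of systems that are carried to themselves by this operation, up to a rescaling and a small error. On the first class the operation acts as an arbitrary homogeneous map $\Phi$ of degree $p$, and $\log_pR$ is an escape rate of $\Phi$ (Theorem \ref{thm:dynamics}). On the second it acts as a linear map, and $\log_pR$ is a generating series for the valuations of a linear recurrence (Theorem \ref{thm:ordinary}).

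For linear equations the antecedent is due to Christol and Dwork \cite{CD}. Our construction of it is a formal normal form argument in the style of Poincar\'e and Dulac. We also use a standard buffering device for counters, going back to Fischer, Meyer and Rosenberg \cite{FMR1}, and Lech's example \cite{Le} of a linear recurrence in characteristic $p$ with an aperiodic zero set. The results are similar in spirit to the transcendental dynamical degree of Bell, Diller and Jonsson \cite{BDJ}.

We do not determine the full set of possible radii. Theorem \ref{thm:B} rests on a congruence modulo $17$ and is proved only for that prime. We also leave open whether $\log_pR$ can be irrational at an ordinary point when the equation and all initial values are algebraic.

\section{Frobenius antecedents of nonlinear systems}

Throughout, $K$ is an algebraically closed field of characteristic zero with a real valuation $v$ such that $v(p)=1$, and $\cO$ is its valuation ring. The valuation of a vector is the minimum of the valuations of its entries. For real $a>0$, two series are congruent modulo $p^a$ if every coefficient of their difference has valuation at least $a$. For $y=\sum a_nt^n$ with $a_n\in K^m$ we have
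\[
\log_pR(y)=\liminf_{n\to\infty}v(a_n)/n.
\]
We write $\theta=t\,\partial/\partial t$. For a series $f$, we write $[f]_p$ for the sum of those terms in which the exponent of $t$ is divisible by $p$.

\subsection{The antecedent}

\begin{definition}
Let $A$ be a $\Z_{(p)}$-algebra and $y=(y_1,\ldots,y_m)$. An \emph{admissible system} over $A$ is a vector $F\in A[[t,y]]^m$ such that $F(0,y)$ has no terms of degree less than $2$.
\end{definition}

If $F$ is admissible over $K$, then $\theta y=F(t,y)$ has a unique solution $y=\sum_{n\geq1}a_nt^n$, since the equation expresses $na_n$ in terms of $a_1,\ldots,a_{n-1}$. We call it \emph{the solution of $F$}.

\begin{proposition}\label{prop:antecedent}
Let $F$ be admissible over $A$. There is a unique pair of vectors in $A[[t,y]]^m$ of the form
\[
G=y+\sum_{p\nmid n}G_n(y)t^n,\qquad H=\sum_{n\geq0}H_n(y)t^{pn}
\]
satisfying
\begin{equation}\label{eq:conjugacy}
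\theta G+\frac{\partial G}{\partial y}H=F(t,G).
\end{equation}
Moreover $H=[F(t,G)]_p$ and $H_0(y)=F(0,y)$, so $H$ is admissible.
\end{proposition}

\begin{proof}
Put $G=y+\Gamma$. Then \eqref{eq:conjugacy} reads
\begin{equation}\label{eq:recursion}
\theta\Gamma+H=F(t,y+\Gamma)-\frac{\partial\Gamma}{\partial y}H.
\end{equation}
Setting $t=0$ gives $H_0=F(0,y)$. Order the monomials $t^ny^I$ lexicographically by $(n,|I|)$. The coefficient of $t^ny^I$ on the left is $n$ times that of $\Gamma$ if $p\nmid n$, and is that of $H$ if $p\mid n$. On the right, $\Gamma$ is divisible by $t$, while $F(0,y)$ and $H_0$ vanish to order two. Hence the coefficient of $t^ny^I$ on the right involves only finitely many coefficients of $\Gamma$ and $H$, all at strictly smaller monomials. Integers prime to $p$ are invertible in $A$, so there is a unique solution.

Finally, no exponent of $t$ in $\theta\Gamma$ or in $(\partial\Gamma/\partial y)H$ is divisible by $p$. Thus $H=[F(t,G)]_p$.
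\end{proof}

We call $H$ the \emph{antecedent} of $F$. By uniqueness, the formation of $(G,H)$ commutes with reduction modulo any ideal of $A$. It also preserves gradings and invariant hyperplanes. We denote components of these vectors by superscripts.

\begin{lemma}\label{lem:preserve}
Let $F,G,H$ be as in Proposition \ref{prop:antecedent}.
\begin{enumerate}
\item Give $t$ degree $1$ and each $y_b$ a degree in $\Z/N\Z$. If each $F^b$ is homogeneous of the same degree as $y_b$, then so are $G^b$ and $H^b$. Over $K$, so is the $b$-th component of the solution.
\item If $y_c$ divides $F^c$, then $y_c$ divides $G^c$ and $H^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction from the recursions. For (2), write $F^c=y_cF^*$, so that $F^*$ has no constant term. Let a bar denote restriction to $y_c=0$. Then \eqref{eq:recursion} gives
\[
\theta\overline{\Gamma^c}+\overline{H^c}
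=\overline{\Gamma^c}\cdot\overline{F^*(t,G)}
-\sum_{b\neq c}\frac{\partial\overline{\Gamma^c}}{\partial y_b}\,\overline{H^b}
-\overline{\frac{\partial\Gamma^c}{\partial y_c}}\cdot\overline{H^c}.
\]
A smallest monomial occurring in $\overline{\Gamma^c}$ or $\overline{H^c}$ would occur on the left but not on the right. So both series vanish.
\end{proof}

\subsection{Towers of antecedents}

\begin{definition}
Let $\sigma\in K^\times$ and let $D$ be an invertible diagonal matrix. The \emph{$(\sigma,D)$-antecedent} of an admissible system $F$ over $K$ is
\begin{equation}\label{eq:rescale}
F^+(t,y)=p^{-1}D^{-1}\sum_{n\geq0}H_n(Dy)\,\sigma^nt^n.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:solutions}
The solutions $y$ of $F$ and $y^+$ of $F^+$ satisfy
\[
y(t)=G\bigl(t,Dy^+(t^p/\sigma)\bigr)\qquad\text{and}\qquad[y]_p=Dy^+(t^p/\sigma).
\]
\end{lemma}

\begin{proof}
The series $f=Dy^+(t^p/\sigma)$ satisfies $\theta f=H(t,f)$. By \eqref{eq:conjugacy} and the chain rule, $G(t,f)$ is the solution of $F$. Since $f$ is a series in $t^p$, we have $[G(t,f)]_p=f$.
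\end{proof}

The first identity will bound the radius from below, and the second from above.

\begin{proposition}\label{prop:tower}
Let $F^{(0)},F^{(1)},\ldots$ be admissible systems over $\cO$, with solutions $y^{(j)}$, such that $F^{(j+1)}$ is the $(\sigma_j,D_j)$-antecedent of $F^{(j)}$. Suppose that
\begin{enumerate}
\item the valuations of the $\sigma_j$ and of the diagonal entries of the $D_j$ are nonnegative and bounded;
\item for some $w\geq1$, the valuation of the coefficient of $t^w$ in $y^{(j)}$ is a bounded function of $j$.
\end{enumerate}
Then
\[
\log_pR(y^{(0)})=-\sum_{j\geq0}v(\sigma_j)\,p^{-j-1}.
\]
\end{proposition}

\begin{proof}
Put $\rho_j=\sum_{i\geq j}v(\sigma_i)p^{j-i-1}\geq0$, so that $p\rho_j=v(\sigma_j)+\rho_{j+1}$. Let $B_j$ be the set of series $\sum b_nt^n$ with $v(b_n)\geq-n\rho_j$ for all $n$. This is a $t$-adically closed ring containing $\cO[[t]]$, and the substitution $t\mapsto t^p/\sigma_j$ sends $B_{j+1}$ into $B_j$.

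We claim that for all $j$ and $k$ the components of $y^{(j)}$ lie in $B_j+t^{p^k}K[[t]]$. For $k=0$ this holds because $y^{(j)}(0)=0$. The series $G$ attached to $F^{(j)}$ has coefficients in $\cO$, so by the first identity of Lemma \ref{lem:solutions} the claim for $(j+1,k)$ implies the claim for $(j,k+1)$. It follows that the components of $y^{(0)}$ lie in $B_0$, and $\log_pR(y^{(0)})\geq-\rho_0$.

By the second identity, the coefficient of $t^{wp^j}$ in $y^{(0)}$ is the coefficient of $t^w$ in $y^{(j)}$ multiplied by
\[
D_0\cdots D_{j-1}\prod_{i<j}\sigma_i^{-wp^{j-1-i}}.
\]
Its valuation is $-wp^j\rho_0+O(j)$. Hence $\log_pR(y^{(0)})\leq-\rho_0$.
\end{proof}

\section{Radii of convergence and polynomial dynamics}

In this section we study the systems $\theta y=\Phi(y)+tx$, where $\Phi$ is homogeneous of degree $p$ with coefficients in $\cO$. Passing to the antecedent replaces $x$ by a multiple of $\Phi(x)$, up to an error. We first compute the radius for orbits that tolerate such errors, and then we construct orbits that run a counter machine. We set
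\[
\delta=\frac{1}{4(p-1)}.
\]

\subsection{Stable itineraries}

Fix a set $J$ of indices such that $y_c$ divides $\Phi^c$ for each $c\in J$. In these coordinates the errors will be small in the \emph{relative} sense, which allows their valuations to store unbounded information.

\begin{definition}
An \emph{error at $x\in\cO^m$} is a vector $e$ with $v(e)\geq\delta$ and $v(e_c)\geq v(x_c)+\delta$ for all $c\in J$.

A \emph{stable itinerary} consists of sets $X_j\subset\cO^m$ of vectors of valuation zero and numbers $g_j\in[0,2\delta]$, for $j\geq0$, with the following property. For each $x\in X_j$ there is a $\pi\in\cO$ of valuation $g_j$ such that, for every error $e$ at $x$, the vector
\[
x'=(\Phi(x)+e)/\pi
\]
lies in $X_{j+1}$ and satisfies $v(x'_c)\leq v(x_c)+\delta$ for all $c\in J$.
\end{definition}

\begin{theorem}\label{thm:dynamics}
Let $(X_j,g_j)$ be a stable itinerary and $x\in X_0$. The solution $y$ of $\theta y=\Phi(y)+tx$ satisfies
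\[
\log_pR(y)=-\frac{p}{(p-1)^2}+\sum_{j\geq0}g_j\,p^{-j-1}.
\]
\end{theorem}

\begin{proof}
Say that a system is \emph{at stage $j$} if it has the form $F=\Phi(y)+tx+E$, where $x\in X_j$ and
\begin{enumerate}
\item every monomial $t^ny^I$ of $E$ has $n\geq1$ and $n+|I|\geq2$;
\item $E\equiv0$ modulo $p^{2\delta}$;
\item for $c\in J$, the coefficients of $E^c|_{y_c=0}$ have valuation at least $v(x_c)+\delta$.
\end{enumerate}
The given system is at stage $0$. We show that a system at stage $j$ has a rescaled antecedent at stage $j+1$.

We have $H_0=\Phi$ and $G(t,0)\equiv tx$ modulo $t^2$. Taking the coefficient of $t^p$ in $F(t,G(t,0))$ gives
\[
H_1(0)=\Phi(x)+e,
\]
where $e$ is the coefficient of $t^p$ in $E(t,G(t,0))$. By (2), $v(e)\geq2\delta$. Let $c\in J$. Over $\cO/(x_c)$ the component $F^c$ is divisible by $y_c$. By Lemma \ref{lem:preserve}(2), the coefficients of $G^c(t,0)$ and of $H^c|_{y_c=0}$ are therefore divisible by $x_c$. Write $E^c=E^c|_{y_c=0}+y_cE^*$ and apply (3) to the first summand and (2) to the second. This gives $v(e_c)\geq v(x_c)+\delta$, so $e$ is an error at $x$.

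Let $\pi$ be the scalar attached to $x$. Choose $a\in K$ with $a^{p-1}=p$, so that $v(a)=4\delta$. Take $D$ to be the scalar matrix $a$ and $\sigma=pa/\pi$. In \eqref{eq:rescale}, the coefficient of $t^{pn}y^I$ in $H$ is multiplied by $\sigma^na^{|I|-1}/p$. This factor is $1$ for the terms of $H_0=\Phi$, and it is $1/\pi$ for $(n,I)=(1,0)$. For all other terms we have $n\geq1$ and $n+|I|\geq2$, and the factor has valuation
\[
n(1+4\delta-g_j)+4\delta(|I|-1)-1\ \geq\ 4\delta-g_j\ \geq\ 2\delta.
\]
Thus $F^+=\Phi(y)+tx'+E'$, where $x'=(\Phi(x)+e)/\pi\in X_{j+1}$ and $E'$ satisfies (1) and (2). For $c\in J$, the coefficients of $(E')^c|_{y_c=0}$ have valuation at least $v(x_c)+2\delta\geq v(x'_c)+\delta$. So $F^+$ is at stage $j+1$.

We obtain a tower with $v(\sigma_j)=p/(p-1)-g_j$. The coefficient of $t$ in the $j$-th solution lies in $X_j$ and so has valuation zero. Proposition \ref{prop:tower} now gives the formula.
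\end{proof}

\begin{example}
For $\theta y=y^p+t$ we can take $J=\emptyset$, $X_j=\cO^\times$ and $g_j=0$, and the radius is $p^{-p/(p-1)^2}$. When $p=2$ the solution is $-\theta f/f$ for the Bessel series $f=\sum(-t)^n/(n!)^2$, whose $2$-adic radius is indeed $1/4$.
\end{example}

\subsection{Counter machines}

We use machines as generators of infinite sequences, as in \cite{FMR2}.

\begin{definition}\label{def:machine}
A \emph{counter machine} has a finite set of states, an initial state, and $k\geq1$ counters holding nonnegative integers, initially zero. At each step it reads its state and the set of counters that are zero. As a function of these, it prints a digit in $\{0,\ldots,p-1\}$, moves to a new state, and adds $-1$, $0$ or $1$ to each counter, never making one negative.

A real number $\xi$ is a \emph{counter number} if $\xi-\sum_{j\geq0}d_jp^{-j-1}\in\Q$ for the sequence $d_0,d_1,\ldots$ printed by some counter machine.
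\end{definition}

For example, a machine can decrease one counter at every second step while increasing another at every step, and exchange their roles when the first is empty. The intervals between exchanges double in length. Printing $1$ at each exchange and $0$ otherwise, after a suitable start, gives $\sum p^{-2^n}$.

The polynomial map below needs a few steps to recover its accuracy after each zero test. We therefore pass to machines that consult their counters less often.

\begin{definition}
A \emph{slow machine} has a finite set of states $S=S_0\sqcup S_1\sqcup S_2\sqcup S_3$, and each transition leads from $S_i$ to $S_{i+1}$, with indices modulo $4$. Each state $s$ prints a digit $d(s)$ and adds $\Delta_c(s)\in\{-1,0,1\}$ to the counter $c$, where $\Delta_c(s)=0$ unless $s\in S_3$. A state $s\in S_0$ tests one counter $c(s)$ and has two outgoing transitions, taken according to whether that counter is zero or not. Every other state has one outgoing transition. The counters are required to stay nonnegative during the run.
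\end{definition}

\begin{lemma}\label{lem:slow}
Every sequence printed by a counter machine is printed by a slow machine.
\end{lemma}

\begin{proof}
Let $L=4k$. We store the $c$-th counter of the given machine as $Ln_c+r_c$, where $n_c$ is a counter of the slow machine and $r_c\in\{0,\ldots,3L\}$ is part of its state. Initially all of these are zero. The state also contains the state of the given machine, a clock modulo $L$, and the result of the last test. At every step we carry out one step of the given machine, using the $r_c$ as its counters.

In addition, each round of four steps services one counter $c$, in cyclic order. The round begins by testing $n_c$. At its end, if $r_c>2L$ we replace $(n_c,r_c)$ by $(n_c+1,r_c-L)$. If instead $r_c\leq L$ and $n_c>0$, we replace it by $(n_c-1,r_c+L)$.

By induction, just after a service we have $r_c\leq2L$, and also $r_c>L$ if $n_c>0$. The next service comes $L$ steps later. So at all times $0\leq r_c\leq3L$, and $r_c>0$ whenever $n_c>0$. Thus $r_c=0$ exactly when $Ln_c+r_c=0$, and the simulation is correct. For states that do not occur in the run, any data not specified by these rules may be chosen arbitrarily.
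\end{proof}

\subsection{A polynomial map that runs a machine}

In this subsection and the next, $\varpi$ is a root of $\varpi^{p^8}=p$, and $\ord=p^8v$, so that $\ord\varpi=1$. Note that $p^8\delta\geq19p$ for every prime $p$.

Fix a slow machine. Take variables $y_0$, then $y_1,\ldots,y_k$ for the counters, and $q_s$ for $s\in S$. Define linear forms
\[
A=\sum_{s\in S}\varpi^{d(s)}q_s,\qquad A_c=\sum_{s\in S}\varpi^{d(s)+4p\Delta_c(s)}q_s\quad(1\leq c\leq k).
\]
To each transition $s\to s'$ attach the linear form
\[
b_{s\to s'}=\begin{cases}
q_s&\text{if }s\notin S_0,\\
y_{c(s)}&\text{if }s\in S_0\text{ and this is the transition for ``zero'',}\\
y_0-y_{c(s)}&\text{if }s\in S_0\text{ and this is the transition for ``nonzero''.}
\end{cases}
\]
Let $Q$ be the quadratic map
\[
y_0\mapsto y_0A,\qquad y_c\mapsto y_cA_c,\qquad q_{s'}\mapsto\sum_{s\to s'}\varpi^{d(s)}q_s\,b_{s\to s'},
\]
and put $\Phi=\varpi^{4p}y_0^{p-2}Q$. This map is homogeneous of degree $p$ with coefficients in $\Z[\varpi]$. We take for $J$ the coordinates $y_1,\ldots,y_k$.

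Let $s_j$ be the state at time $j$, let $n_{c,j}$ be the values of the counters, and put $d_j=d(s_j)$. Define $X_j$ to be the set of integral vectors satisfying the following conditions:
\begin{enumerate}
\item[(a)] $y_0$ and $q_{s_j}$ are units;
\item[(b)] $y_c\in\varpi^{4pn_{c,j}}\,y_0\,(1+\varpi^{4p}\cO)$ for $1\leq c\leq k$;
\item[(c)] for each $s\neq s_j$,
\[
\ord q_s\geq\begin{cases}
4p&\text{if }s\text{ and }s_j\text{ both lie in }S_1,\\
7p&\text{if }s\text{ and }s_j\text{ both lie in }S_2,\\
14p&\text{if }s\in S_0,\\
13p&\text{otherwise.}
\end{cases}
\]
\end{enumerate}

\begin{proposition}\label{prop:machine}
The sets $X_j$ and the numbers $g_j=p^{-8}(4p+d_j)$ form a stable itinerary for $\Phi$.
\end{proposition}

\begin{proof}
We have $g_j<5p\cdot p^{-8}\leq2\delta$. Given $x\in X_j$, take $\pi=\varpi^{4p+d_j}y_0^{p-2}$. Then
\[
x'=\varpi^{-d_j}Q(x)+e/\pi,
\]
where $\ord(e/\pi)\geq14p$ and $\ord(e_c/\pi)\geq14p+\ord y_c$ for $c\in J$.

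\emph{The coordinate $y_0$.} By (a) and (c), $\ord A=d_j$. Hence $y_0'$ lies in $\varpi^{-d_j}y_0A\,(1+\varpi^{14p}\cO)$ and is a unit.

\emph{The counters.} We claim that
\begin{equation}\label{eq:counter}
A_c\in\varpi^{4p\Delta_c(s_j)}A\,(1+\varpi^{4p}\cO).
\end{equation}
If $s_j\notin S_3$, then $A_c-A$ involves only the $q_s$ with $s\in S_3$. It has order at least $13p-4p=9p$, which gives the claim. If $s_j\in S_3$, then $\ord q_s\geq13p$ for every $s\neq s_j$. In each of $A$ and $A_c$, the term indexed by $s_j$ then has order less than $5p$ and all other terms have order at least $9p$. This again gives the claim.

By \eqref{eq:counter}, the main term $\varpi^{-d_j}y_cA_c$ of $y_c'$ has order at most $4p+\ord y_c$. Adding $e_c/\pi$ therefore multiplies it by an element of $1+\varpi^{10p}\cO$. This proves (b) at time $j+1$. It also gives $\ord y_c'\leq\ord y_c+4p$, and so $v(y_c')\leq v(y_c)+\delta$.

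\emph{The states.} We estimate the contribution of each transition to $\varpi^{-d_j}Q(x)$. By (b), if $n_{c,j}=0$ then $y_c$ is a unit and $\ord(y_0-y_c)\geq4p$. If $n_{c,j}>0$ then $y_0-y_c$ is a unit and $\ord y_c\geq4p$. Hence the transition that the machine takes contributes a unit to $q'_{s_{j+1}}$. If $s_j\in S_0$, the other transition from $s_j$ contributes an element of order at least $4p$. This is permitted by (c), because its target and $s_{j+1}$ both lie in $S_1$.

Now let $s\neq s_j$. If $s\in S_0$, a transition from $s$ contributes order at least $14p-p=13p$ to a state in $S_1$. Otherwise it contributes order at least $2\ord q_s-p$. This is at least $7p$ if $s,s_j\in S_1$, at least $13p$ if $s,s_j\in S_2$, and at least $25p$ in the remaining cases. Each of these bounds is at least the one that (c) requires of the target at time $j+1$. The error has order at least $14p$, so (a) and (c) hold at time $j+1$.
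\end{proof}

\subsection{Descent to the rational numbers}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $(d_j)$ be a digit sequence for $\xi$, printed by a slow machine as in Lemma \ref{lem:slow}. Deleting the first eight terms of the itinerary in Proposition \ref{prop:machine} leaves a stable itinerary. The set $X_8$ contains a vector $x$ with entries in $\Z[\varpi]$, namely $y_0=q_{s_8}=1$, $y_c=\varpi^{4pn_{c,8}}$, and $q_s=0$ for $s\neq s_8$. By Theorem \ref{thm:dynamics}, the solution of $\theta y=\Phi(y)+tx$ has
\[
\log_pR(y)=-\frac{p}{(p-1)^2}+\sum_{j\geq8}(4p+d_j)\,p^{-j-1}\ \in\ \xi+\Q.
\]
Replacing $x$ by $\lambda x$ replaces $y(t)$ by $y(\lambda t)$ and adds $v(\lambda)$ to $\log_pR(y)$. Taking for $\lambda$ a suitable rational power of $p$, we arrange that $\log_pR(y)=\xi$.

For some $N$ and some root $\beta$ of $\beta^N=p$, the map $\Phi$ is now defined over $\Z[\beta]$ and $x$ over $\Q(\beta)$. Write $y=\sum_{i<N}\beta^if_i$, where the $f_i$ are vectors of series with rational coefficients. Comparing coefficients of $1,\beta,\ldots,\beta^{N-1}$ gives a system of the required form for $(f_0,\ldots,f_{N-1})$. For rational $b_i$ we have
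\begin{equation}\label{eq:basis}
v\Bigl(\sum_{i<N}\beta^ib_i\Bigr)=\min_{i<N}\bigl(v(b_i)+i/N\bigr),
\end{equation}
so its solution also has radius $p^\xi$.

Some component $f$ of this solution has radius exactly $p^\xi$. The components generate over $\Q(t)$ a field of finite transcendence degree that is closed under $d/dt$. Hence $f$ satisfies an algebraic differential equation over $\Q$. Taking $\xi=\sum p^{-2^n}$ proves the last assertion.
\end{proof}

\section{Ordinary points}

In the previous section the nonlinear term $\Phi(y)$ carried no power of $t$, and for that reason the antecedent left it unchanged. At an ordinary point every term of $F$ is divisible by $t$, and the antecedent changes all of them. We now exhibit a class of systems in which they are reproduced. Throughout this section $p=17$, $\varpi^{64}=17$ and $\eps=\varpi^{32}$.

\subsection{Riccati systems with feedback}

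The unknowns are a scalar $W$ and a vector $y=(y_1,\ldots,y_m)$. We use the grading by $\Z/16\Z$ with
\[
\deg t=1,\qquad\deg W=14,\qquad\deg y_i=9.
\]

\begin{definition}
Let $c\in\cO^\times$, let $\ell$ be a linear form and $M$ an $m\times m$ matrix over $\cO$, and let $x\in\cO^m$. A system $F=(F^W,F^y)$ over $\cO$ has \emph{type $(c,\ell,M,x)$} if it is divisible by $t$, its components $F^W$ and $F^y$ are homogeneous of degrees $14$ and $9$, and
\begin{align*}
F^W&\equiv ct^2W^2+t^5\ell(y)&&\pmod{p^{1/4}},\\
F^y&\equiv t^9x+\eps t^2WMy&&\pmod{p^{3/4}}.
\end{align*}
We put $h=c\,\ell(x)/9$.
\end{definition}

\subsection{A computation modulo 17}

\begin{lemma}\label{lem:leading}
Let $F$ have type $(c,\ell,M,x)$. Its antecedent satisfies $H^y\equiv0$ modulo $\eps$. Moreover,
\begin{align*}
H^W&\equiv13h^2\,c\,t^{2p}W^2+13h^5\,t^{5p}\ell(y)+\cdots&&\pmod{p^{1/4}},\\
H^y&\equiv8\eps h^9c^{-1}\,t^{9p}Mx+13\eps h^2\,t^{2p}WMy+\cdots&&\pmod{p^{3/4}},
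\end{align*}
where the dots stand for monomials other than $t^{2p}W^2$ and $t^{5p}y_i$ in the first line, and other than $t^{9p}$ and $t^{2p}Wy_i$ in the second.
\end{lemma}

\begin{proof}
We first solve a universal equation in $\F_{17}[[\omega,\lambda,T]]$. For a monomial $\mu=\omega^i\lambda^kT^n$ put
\[
N(\mu)=2i+7k+16n-2,
\]
and call $\mu$ \emph{resonant} if $17$ divides $N(\mu)$. Let $N$ also denote the linear operator $\mu\mapsto N(\mu)\mu$. There is a unique pair of series $Y,Z$ without constant terms such that $Y-\omega$ contains no resonant monomials, $Z$ contains only resonant monomials, and
\begin{equation}\label{eq:universal}
NY+Z=\lambda+T+Y^2-Z\,\frac{\partial(Y-\omega)}{\partial\omega}.
\end{equation}
Indeed, the equation determines them by induction on the total degree. The monomial $\omega$ does not occur in $Z$.

We need the coefficients of the nonconstant monomials dividing one of $T^9$, $\lambda T^5$, $\omega^2T^2$ and $\omega\lambda T$. Apart from $\omega$, the only resonant ones are $\lambda T^5$ and $\omega^2T^2$, and neither divides another monomial on the list. So the last term of \eqref{eq:universal} does not contribute. The coefficient of a nonresonant $\mu$ in $Y$ is thus its coefficient in $\lambda+T+Y^2$ divided by $N(\mu)$. This recursion gives the following coefficients of $Y$ in $\F_{17}$:
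\[
\begin{array}{l|cccccccccc}
n&0&1&2&3&4&5&6&7&8&9\\ \hline
T^n&0&11&8&9&13&9&5&10&10&4\\
\lambda T^n&7&13&8&0&0\\
\omega T^n&1&12&13\\
\omega^2T^n&9&1\\
\omega\lambda T^n&2&0
\end{array}
\]
The last entry is $2(1\cdot13+7\cdot12+11\cdot2)/6$, which vanishes because $119=7\cdot17$. The coefficients of $\omega^2T^2$ and $\lambda T^5$ in $Z$ are those in $Y^2$, namely
\begin{align*}
12^2+2(1\cdot13+11\cdot1+8\cdot9)&\equiv13,\\
2(11\cdot0+8\cdot0+9\cdot8+13\cdot13+9\cdot7)&\equiv13.
\end{align*}

Now work modulo $p^{1/4}$, and substitute
\[
\omega=ct^2W,\qquad\lambda=ct^7\ell(y),\qquad T=ht^{16}.
\]
The exponent of $t$ in $\mu/(ct^2)$ becomes $N(\mu)$. Equation \eqref{eq:universal} then says that
\[
G^W=\frac{Y}{ct^2},\qquad G^y=y+\frac{t^9x}{9},\qquad H^W=\frac{Z}{ct^2},\qquad H^y=0
\]
satisfy \eqref{eq:conjugacy}. These series have the form required in Proposition \ref{prop:antecedent}, so they are the reductions of $G$ and $H$. This proves the formula for $H^W$.

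Since $H^y=[F^y(t,G)]_p$ and $p\nmid9$, we also get
\[
H^y\equiv\eps c^{-1}\bigl[\,Y\cdot M(y+t^9x/9)\,\bigr]_p\pmod{p^{3/4}}.
\]
In particular $\eps$ divides $H^y$. The monomial $t^{9p}=t^{153}$ arises only from $T^9\cdot t^9Mx/9$, and $4/9=8$ in $\F_{17}$. The monomials $t^{34}Wy_i$ arise only from $\omega T^2\cdot My$ and $\omega\lambda T\cdot t^9Mx/9$. By the table, these two products have coefficients $13$ and $0$.
\end{proof}

\begin{remark}
The prime $17$ and the exponents $2,5,9$ were chosen to make the coefficient of $\omega\lambda T$ vanish. Otherwise each antecedent would add to $M$ a multiple of the rank one map $y\mapsto\ell(y)Mx$.
\end{remark}

\subsection{Rescaling}

Choose $\tau\in K$ with $8\cdot13^2\,\eps\,\tau^{16}=p^3$, and put
\[
a=\frac{p}{13\tau^2},\qquad b=\frac{pa}{13\tau^5},\qquad D=\operatorname{diag}(a,b,\ldots,b).
\]
The valuations of $\tau$, $a$ and $b$ are $5/32$, $22/32$ and $29/32$. We have
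\begin{equation}\label{eq:normalization}
\frac{13\tau^2a}{p}=\frac{13\tau^5b}{pa}=\frac{8\eps\tau^9}{pb}=1.
\end{equation}

\begin{proposition}\label{prop:step}
Let $F$ have type $(c,\ell,M,x)$, and suppose that $v(h)\leq1/64$. Then the $(\tau/h,D)$-antecedent of $F$ has a type $(c^+,\ell^+,M^+,x^+)$ with
\[
(c^+,\ell^+,M^+,x^+)\equiv(c,\ \ell,\ M,\ c^{-1}Mx)\pmod{\varpi^7}.
\]
\end{proposition}

\begin{proof}
The system $F^+$ is divisible by $t$ because $H_0=0$. It is homogeneous by Lemma \ref{lem:preserve}(1), since $p\equiv1$ modulo $16$.

Consider a monomial $t^nW^iy^I$ of $F^+$. Put $k=|I|$, $g=v(h)$ and
\[
V=5n+22i+29k.
\]
By \eqref{eq:rescale}, its coefficient is that of $t^{pn}W^iy^I$ in $H$, multiplied by a factor of valuation
\begin{equation}\label{eq:factor}
\frac{V-54}{32}-ng\quad\text{in the $W$-component},\qquad
\frac{V-61}{32}-ng\quad\text{in the $y$-components}.
\end{equation}
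Homogeneity determines $n$ modulo $16$ from $(i,k)$. The following table lists $(n,V)$ for the least possible $n\geq1$.
\[
\begin{array}{c|cc}
(i,k)&W\text{-component}&y\text{-components}\\ \hline
(0,0)&(14,70)&\mathbf{(9,45)}\\
(1,0)&(16,102)&(11,77)\\
(0,1)&\mathbf{(5,54)}&(16,109)\\
(2,0)&\mathbf{(2,54)}&(13,109)\\
(1,1)&(7,86)&\mathbf{(2,61)}\\
(0,2)&(12,118)&(7,93)\\
(3,0)&(4,86)&(15,141)
\end{array}
\]
For every other pair $(i,k)$ we have $V\geq5+2\cdot22+29=78$, and increasing $n$ by $16$ increases $V$ by $80$. So outside the four bold cases, $V\geq70$ in the $W$-component and $V\geq77$ in the $y$-components. Also $32ng\leq n/2\leq V/10$. Outside the bold cases, the valuations in \eqref{eq:factor} are therefore at least $(63-54)/32$ and $(69.3-61)/32$ respectively. Both exceed $1/4$. Since $H$ is integral and $\eps$ divides $H^y$, these terms of $F^+$ vanish modulo $p^{1/4}$ and $p^{3/4}$ respectively.

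The bold cases are the monomials of Lemma \ref{lem:leading}. Define $c^+,\ell^+,M^+,x^+$ by writing the corresponding terms of $F^+$ as $c^+t^2W^2$, $t^5\ell^+(y)$, $\eps t^2WM^+y$ and $t^9x^+$. By \eqref{eq:normalization}, the main terms in Lemma \ref{lem:leading} contribute exactly $c$, $\ell$, $M$ and $c^{-1}Mx$. By \eqref{eq:factor}, the remaining contributions have valuation at least $1/4-ng$, where $n\leq9$. This is at least $7/64$.
\end{proof}

\subsection{The radius of a Cauchy problem}

\begin{theorem}\label{thm:ordinary}
Let $p=17$. Let $\ell$ be a linear form, $M$ a matrix and $x$ a vector over $\cO$ such that $v(\ell(M^jx))\leq1/64$ for all $j\geq0$. The radius $R$ of the solution of
\[
W'=tW^2+t^4\ell(y),\qquad y'=t^8x+\eps tWMy,\qquad W(0)=0,\quad y(0)=0
\]
is given by
\[
\log_pR=-\frac{5}{512}+\sum_{j\geq0}v\bigl(\ell(M^jx)\bigr)\,p^{-j-1}.
\]
\end{theorem}

\begin{proof}
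Multiplying the equations by $t$ gives a system $F^{(0)}$ of type $(1,\ell,M,x)$. Suppose that $F^{(j)}$ has a type $(c_j,\ell_j,M_j,x_j)$ congruent to $(1,\ell,M,M^jx)$ modulo $\varpi^7$. Then $v(h_j)=v(\ell(M^jx))\leq1/64$. So Proposition \ref{prop:step} produces a system $F^{(j+1)}$ with the same property for $j+1$. In the resulting tower
\[
v(\sigma_j)=5/32-v(\ell(M^jx)).
\]
By Lemma \ref{lem:preserve}(1), the solution of $F^{(j)}$ is divisible by $t^9$. Its coefficient of $t^9$ is therefore congruent to $(0,x_j/9)$ modulo $p^{3/4}$, and this vector has valuation between $0$ and $1/64$. Now apply Proposition \ref{prop:tower} with $w=9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The system \eqref{eq:cauchy} is the case
\[
\ell=y_1-y_2-(1-\varpi)y_3,\qquad M=\operatorname{diag}(1+z,z,1),\qquad x=(1,1,1).
\]
Here $\ell(M^jx)=P_j(z)+\varpi$, where $P_j=(1+z)^j-z^j-1$ is Lech's sequence. The Gauss point of the disc $|z|\leq p^{-u}$ is the valuation $v(\sum b_iz^i)=\min_i(v(b_i)+iu)$. We have $P_0=-1$, and $P_j=\sum_{0<i<j}\binom{j}{i}z^i$ for $j\geq1$. If $j$ is a power of $p$, then $p$ divides all these binomial coefficients. Otherwise, by Lucas's theorem, the least $i$ with $0<i<j$ and $p\nmid\binom{j}{i}$ is $p^{v(j)}$. Hence the valuation of $\ell(M^jx)$ is
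\[
g_j(u)=\begin{cases}
0&\text{if }j=0,\\
1/64&\text{if }j\in\{1,p,p^2,\ldots\},\\
\min(1/64,\ p^{v(j)}u)&\text{otherwise.}
\end{cases}
\]
Theorem \ref{thm:ordinary} gives
\[
\log_pR_u=-\frac{5}{512}+\sum_{j\geq1}g_j(u)\,p^{-j-1}.
\]
Each $g_j$ is concave, so the corners of the summands cannot cancel. The summand with $j=2p^k$ has a corner at $u=p^{-k}/64$. This proves (2).

Setting $u=0$ gives the formula in (1). Let $\alpha=\sum_k17^{-17^k}$. Its partial sums are infinitely many rational numbers $r/s$ with $0<|\alpha-r/s|<2s^{-17}$. Roth's theorem \cite{Ro} says that a real algebraic number has only finitely many rational approximations with $0<|\alpha-r/s|<s^{-3}$. So $\alpha$ is transcendental.

The Taylor coefficients of the solution are polynomials in $z$. Their values at any $z\in\mathbb{C}_p$ with $|z|\leq1$ are bounded by their Gauss norms, so the radius at $z$ is at least $R_0$. Conversely, let $z$ be a root of unity of order prime to $p$ whose residue has degree greater than $n$ over $\F_p$. Then $v(P_j(z))\in\Z\cup\{\infty\}$, so $v(P_j(z)+\varpi)\in\{0,1/64\}$ for all $j$. For $j\leq n$ this valuation equals $g_j(0)$. By Theorem \ref{thm:ordinary}, the radii at such points tend to $R_0$ as $n\to\infty$. This completes the proof of (1).

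Finally, expand $W$ and the $y_i$ in the basis $1,\varpi,\ldots,\varpi^{63}$. This yields a nonsingular polynomial system over $\Z[z]$. Formula \eqref{eq:basis}, with $\beta=\varpi$, remains valid for $b_i\in\Q[z]$ with any of the above Gauss valuations, and for $b_i$ in an unramified extension of $\Q_p$. So the new system has the same radii at all the points just used, and the same arguments prove (1) and (2) for it.
\end{proof}

\begin{remark}
If a singular point is allowed, the same phenomena occur for every prime. Take $\ell,M,x$ as in this proof, but with $v(\varpi)=\delta/3$. Let $\Phi(y)=y_3^{p-2}\ell(y)My$ and $J=\emptyset$. At each of the Gauss points above, the sets $X_j=M^jx+\varpi^2\cO^3$ and the numbers $g_j=v(P_j+\varpi)$ form a stable itinerary, with $\pi=y_3^{p-2}\ell(y)$. Theorem \ref{thm:dynamics} then gives a transcendental value at $u=0$ and corners at $u=p^{-k}\delta/3$.
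\end{remark}

\section{Tropicalization}

\subsection{The radius on the differential Berkovich space}

We recall what we need from \cite{GM}. Let $k=K[[t]]$, let $A$ be a differential $k$-algebra, and let $\mathbf{T}$ be the tropical pair $\mathbb{T}[[t]]\to\mathbb{T}_2$. A point of the differential Berkovich space $\mathit{Berk}_{\mathbf{T}}(A)$ assigns a tropical power series to each $f\in A$. A differential $k$-algebra homomorphism $A\to L[[t]]$, for a valued extension $L$ of $K$, determines such a point by taking norms of coefficients.

For $f\in A$ and $n\geq0$, let $\nu_{f,n}$ be $-\log_p$ of the $n$-th coefficient of the tropical series assigned to $f$. We call these functions, which take values in $\mathbb{R}\cup\{\infty\}$, the \emph{tropical coordinates}. They include the coordinates on the tropicalization of every presentation of $A$. The logarithm of the radius of a system is the function
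\[
\min_f\ \liminf_{n\to\infty}\ \nu_{f,n}/n,
\]
where $f$ runs over the unknowns (cf.~\cite{GaM}).

\begin{definition}
A function on $\mathit{Berk}_{\mathbf{T}}(A)$ has a \emph{finite tropical formula} if there is a finite set of tropical coordinates with the following property. On each locus where a prescribed subset of them is finite and the rest are infinite, the function is a piecewise affine function of the finite ones, with finitely many polyhedral pieces.
\end{definition}

This definition allows arbitrary real coefficients. Corollary \ref{cor:C} asserts that the logarithm of the radius of \eqref{eq:cauchy} has no finite tropical formula.

\begin{proof}[Proof of Corollary \ref{cor:C}]
Take $K=\mathbb{C}_{17}$ and $A=k[W,y_1,y_2,y_3,z]$, with the differential given by \eqref{eq:cauchy} and $z'=0$. The solution of the Cauchy problem is a differential homomorphism $A\to K[z][[t]]$. The Gauss valuations with $u\in[0,1]$ thus define a path in $\mathit{Berk}_{\mathbf{T}}(A)$. Along this path, each tropical coordinate is the Gauss valuation of a polynomial in $z$. It is either identically infinite, or piecewise affine in $u$ with finitely many pieces. A function with a finite tropical formula therefore has finitely many corners along the path. By Theorem \ref{thm:B}(2), the logarithm of the radius has infinitely many.
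\end{proof}

\end{document}
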